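# Zero-mass solutions of the fast diffusion equation: anomalous decay and asymptotic radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-time behavior of solutions of $u_t=\Delta(|u|^{m-1}u)$ in $\mathbb R^N$ with zero total mass, for $N\ge2$ and $(N-2)/N<m<1$. For the heat equation, and for the porous medium equation on the line, such solutions behave like a dipole when their first moment is nonzero. We show that this fails for fast diffusion below a critical exponent $m_*\in\big(\frac{N-1}{N+1},\frac{N-1}{N}\big]$. For $m<m_*$, every zero-mass solution with rapidly decaying data converges, after rescaling, to a member of a one-parameter family of radial self-similar solutions with an anomalous exponent. The limit is nontrivial for a nonempty open set of data. For $m\ge m_*$ the same holds if the first moment vanishes, and otherwise the decay exponent is that of a dipole. No symmetry of the data is assumed.

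**Keywords:** fast diffusion, sign-changing solution, anomalous exponent, large-time behavior.

## 1. Introduction and main results

We consider the Cauchy problem
$$
\begin{cases}u_t=\Delta(|u|^{m-1}u),&x\in\mathbb R^N,\ t>0,\\ u(x,0)=u_0(x),&x\in\mathbb R^N,\end{cases}\tag{1.1}
$$
where $N\ge2$ and $m_c:=(N-2)/N<m<1$. Throughout we write
$$
q=\frac1m,\qquad \theta=\frac1{1-m},\qquad \gamma=\frac{2m}{1-m},\qquad B(s)=|s|^{q-1}s,\qquad \langle x\rangle=1+|x| .
$$
Thus $\gamma+2=2\theta=q\gamma$, and $m>m_c$ means $\gamma>N-2$. The initial function is taken from
$$
\mathcal H:=\Big\{u_0:\ \|u_0\|_{\mathcal H}:=\|\langle x\rangle^{2\theta}u_0\|_\infty<\infty,\ \int_{\mathbb R^N}u_0\,dx=0\Big\}.
$$
This space contains all bounded, compactly supported functions of mean zero. If $\gamma>N-1$, that is, $m>\frac{N-1}{N+1}$, the first moment $P(u_0):=\int x\,u_0\,dx$ is defined on $\mathcal H$.

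Nonnegative integrable solutions of (1.1) converge to the Barenblatt solution of the same mass [13, 26]. Sharp rates and higher-order expansions are known [6, 8, 9, 20]. When the mass is zero, the Barenblatt solution is trivial, and it identifies neither the size nor the shape of $u$.

For the heat equation, the next term is the dipole determined by the first moment [11]. Kamin and Vázquez [19] proved the analogous result for $m>1$ and $N=1$. In that setting, Bernis, Hulshof and Vázquez [4] treated data whose first moment also vanishes and whose second primitive has one sign. They proved convergence to a self-similar solution whose exponent is *anomalous*, meaning that no conservation law determines it. For $m>1$ and $N\ge2$, sign-changing radial self-similar solutions were found by Hulshof [15], and the dipole by Hulshof and Vázquez [16].

For fast diffusion, anomalous exponents are known to govern the extinction of positive radial solutions when $m<m_c$ [14, 21]. Sign-changing radial self-similar solutions of the singular $p$-Laplace flow, which is closely related to (1.1) by [17], were classified by Bidaut-Véron [5]. To our knowledge, neither the decay rate nor the profile of general zero-mass solutions of (1.1) has been determined for $N\ge2$.

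To state our results, we set, for $0\le j<\gamma$,
$$
\beta(j):=\frac{\theta}{\gamma-j}=\frac1{2-(1-m)(j+2)},\qquad \alpha(j):=(j+2)\beta(j).
$$
These are the exponents of self-similar solutions $t^{-\alpha(j)}U(xt^{-\beta(j)})$. Conservation of mass corresponds to $j=N-2$, and conservation of the first moment to $j=N-1$.

**Theorem 1.1.** *There is exactly one $k=k(m,N)\in(0,\gamma)$ for which the solution of*
$$
F''+\frac{N-1}{r}F'+B\big(\beta(k)(rF'+kF)\big)=0,\qquad F(0)=1,\quad F'(0)=0,\tag{1.2}
$$
*is positive on $[0,\infty)$ and $r^\gamma F(r)$ has a finite positive limit as $r\to\infty$. The number $k$ is continuous in $m$ and satisfies $N-2<k<N$. Moreover, there is $m_*=m_*(N)\in\big(\frac{N-1}{N+1},\frac{N-1}N\big]$ such that*
$$
k<N-1\ \text{ if } m<m_*,\qquad k=N-1\ \text{ if } m=m_*,\qquad k>N-1\ \text{ if } m>m_* .
$$

With $\beta=\beta(k)$ and $\alpha=\alpha(k)$, we define for $c\in\mathbb R$
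$$
Z_c(x,t):=c\,t^{-k\beta}F\big(|c|^{1/\gamma}|x|t^{-\beta}\big),\qquad U_c:=-\Delta Z_c .
$$
We shall see that, for $c\neq0$, $U_c$ is a radial self-similar solution with zero mass which changes sign across exactly one sphere. Let
$$
\mathcal H_0:=\mathcal H\quad\text{if } m<m_*,\qquad \mathcal H_0:=\{u_0\in\mathcal H:\ P(u_0)=0\}\quad\text{if } m\ge m_*,
$$
and let $\Gamma$ be the fundamental solution of $-\Delta$. Our main result is the following.

**Theorem 1.2.** *There is a continuous functional $c:\mathcal H_0\to\mathbb R$ such that, for every $u_0\in\mathcal H_0$, the solution of (1.1) satisfies*
$$
\lim_{t\to\infty}t^{\alpha-N\beta/p}\,\|u(\cdot,t)-U_{c(u_0)}(\cdot,t)\|_p=0\qquad\text{for all }1\le p\le\infty .\tag{1.3}
$$
*If $\Gamma*u_0\ge0$ and $u_0\not\equiv0$, then $c(u_0)>0$. In particular, $c\ne0$ on a nonempty open subset of $\mathcal H_0$.*

The remaining data in $\mathcal H$ are covered by the next theorem.

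**Theorem 1.3.** *Let $m\ge m_*$, $u_0\in\mathcal H$, $P(u_0)\ne0$ and $1\le p\le\infty$. Put $\mu_p:=\alpha(N-1)-N\beta(N-1)/p$. If $m>m_*$, there is $C>0$ such that*
$$
C^{-1}t^{-\mu_p}\le\|u(\cdot,t)\|_p\le Ct^{-\mu_p}\qquad\text{for }t\ge1.
$$
*If $m=m_*$, the lower bound still holds, and the upper bound holds with $C_\varepsilon t^{-\mu_p+\varepsilon}$ for every $\varepsilon>0$.*

Hence the optimal $L^\infty$ decay exponent on $\mathcal H$ is $\alpha(\min\{k,N-1\})$, for all $N\ge2$ and all $m\in(m_c,1)$.

Two features of Theorem 1.2 have no counterpart for the heat equation. First, take $u_0=-\Delta\psi$ with $0\le\psi\in C_c^\infty$, $\psi\not\equiv0$. If $m<m_*$, every small perturbation of $u_0$ in $\mathcal H$ has $c>0$. So a solution can have a nonzero first moment and still become radial. For $\frac{N-1}{N+1}<m<m_*$ this moment is conserved, yet the solution decays more slowly than a dipole.

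Second, if both the mass and the first moment vanish, the heat equation produces an arbitrary combination of second derivatives of the Gaussian. For every $m\in(m_c,1)$, however close to $1$, the leading term (1.3) is radial.

**Remark 1.4.** We do not identify the profile in Theorem 1.3, nor a possible logarithmic correction at $m=m_*$. We also do not claim that $\{c\neq0\}$ is dense. The value $c=0$ does occur, for instance for data that are odd in $x_1$.

We now describe the method. As in [4] and [20], we pass to the Newtonian potential of $u$, which obeys a comparison principle. In logarithmic variables, $Z_c$ is a traveling front that joins an unstable state to one of two stable states $\pm E$. Its existence follows from a standard shooting argument, of the kind used in [5, 15]. The position of $k$ relative to $N-1$ requires two comparisons of orbits.

The main difficulty in Theorem 1.2 is that the potential of $u_0$ may decay more slowly than every $Z_c$, and may have either sign at infinity. We therefore glue a perturbed front, in the manner of Fife and McLeod [12] and Rothe [24], to a faster front that carries the tail away. Convergence then follows by squeezing the solution with the ordered family $Z_c$; compare [1, 18].

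**Outline of the paper.** Section 2 introduces the equation for the potential and its comparison principles. Theorem 1.1 is proved in Section 3. Section 4 constructs the barriers and proves Theorem 1.2, and Section 5 proves Theorem 1.3.

## 2. Preliminaries

### 2.1. Notations and basic facts

We use the following known results.

* **(F1)** For $u_0\in L^1\cap L^\infty$, problem (1.1) has a unique bounded distributional solution $u\in C([0,\infty);L^1)$. It is a local weak solution, and ordered data give ordered solutions [2, 7, 25].
* **(F2)** Bounded local weak solutions, of any sign, are locally Hölder continuous. On a compact set the estimate depends only on $N$, $m$, the set and a bound for $|u|$ in a neighborhood of it [10, Appendix B], [22].
* **(F3)** There is $C_*=C_*(m,N)>0$ such that the Barenblatt function $\big(C_*t/(|x|^2+C_0t^{2\beta(N-2)})\big)^\theta$ solves the equation for every $C_0>0$ [13, 26].

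Let $u_0\in\mathcal H$. Comparing $\pm u$ with a time-shifted Barenblatt function gives
$$
|u(x,t)|\le C(1+t)^\theta\langle x\rangle^{-2\theta},\tag{2.1}
$$
where $C$ depends only on $N$, $m$ and a bound for $\|u_0\|_{\mathcal H}$. We call
$$
z(x,t):=z_0(x)-\int_0^t|u|^{m-1}u(x,t')\,dt',\qquad z_0:=\Gamma*u_0,
$$
the *potential* of $u$. By (2.1),
$$
|z(x,t)-z_0(x)|\le C(1+t)^\theta\langle x\rangle^{-\gamma}.\tag{2.2}
$$

**Lemma 2.1.** *Let $u_0\in\mathcal H$. If $N-2<\sigma<\min\{\gamma,N-1\}$, then $|z_0|\le C\|u_0\|_{\mathcal H}\langle x\rangle^{-\sigma}$. If $N-1<\sigma<\min\{\gamma,N\}$, then*
$$
|z_0(x)+P(u_0)\cdot\nabla\Gamma(x)|\le C\|u_0\|_{\mathcal H}|x|^{-\sigma}\qquad\text{for }|x|\ge1.
$$

*Proof.* For $|x|\le1$ we have $|z_0|\le C\|u_0\|_{\mathcal H}$. For $|x|\ge1$, since the mass is zero,
$$
z_0(x)=\int K(x,y)u_0(y)\,dy,\qquad K(x,y)=\Gamma(x-y)-\Gamma(x).
$$
If $|y|\le|x|/2$, then $|K|\le C|y||x|^{1-N}\le C|y|^{\sigma-N+2}|x|^{-\sigma}$. The function $|y|^{\sigma-N+2}\langle y\rangle^{-\gamma-2}$ is integrable because $\sigma<\gamma$. The kernel $K$ is homogeneous of degree $2-N$, also when $N=2$. Hence $\int_{|y|>|x|/2}|K||y|^{-\gamma-2}dy=C|x|^{-\gamma}$, and the first estimate follows.

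For the second estimate, use the kernel $K+y\cdot\nabla\Gamma(x)$ instead. It is bounded by $C|y|^2|x|^{-N}$ for $|y|\le|x|/2$. ∎

### 2.2. The dual equation

The potential is continuous on $\mathbb R^N\times[0,\infty)$ and tends to $0$ as $|x|\to\infty$, locally uniformly in $t$. It satisfies $-\Delta z=u$ and $z_t=-|u|^{m-1}u$. By (F2) and the Schauder estimates for $\Delta$, it is a $C^{2,1}$ solution for $t>0$ of
$$
B(z_t)=\Delta z.\tag{2.3}
$$
Equation (2.3) is invariant under addition of constants, under $z\mapsto-z$, and under the scalings
$$
z\mapsto\lambda^\gamma z(\lambda x,t),\qquad z\mapsto\mu^{-\theta}z(x,\mu t)\qquad(\lambda,\mu>0).\tag{2.4}
$$
A *solution* of (2.3) always means a $C^{2,1}$ solution. A *supersolution* is a continuous function that, near each point, is the minimum of one or two $C^{2,1}$ functions satisfying $B(z_t)\ge\Delta z$.

**Lemma 2.2.** (i) *Let $\Omega=\mathbb R^N$ or $\Omega=\{|x|>1\}$. Let $z$ be a solution and $\bar z$ a supersolution in $\Omega\times(t_1,t_2]$, both continuous on the closure. Suppose that $z\le\bar z$ on the parabolic boundary and that $\limsup_{|x|\to\infty}\sup_t(z-\bar z)\le0$. Then $z\le\bar z$.*

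(ii) *If $z\le\bar z$ are solutions in $\mathbb R^N\times(t_1,t_2]$ and $z(\cdot,t_2)\not\equiv\bar z(\cdot,t_2)$, then $z(\cdot,t_2)<\bar z(\cdot,t_2)$ everywhere.*

*Proof.* (i) Otherwise $z-\bar z-\varepsilon(t-t_1)$ has a positive maximum in $\Omega\times(t_1,t_2]$ for small $\varepsilon>0$. Replace $\bar z$ near that point by the $C^{2,1}$ function that realizes the minimum there. At the point, $z_t>\bar z_t$ and $B(z_t)=\Delta z\le\Delta\bar z\le B(\bar z_t)$, a contradiction.

(ii) The function $w=\bar z-z\geq0$ solves $\rho w_t=\Delta w$ with $\rho\ge0$ locally bounded. Nirenberg's barrier argument [23] applies although $\rho$ may vanish. Choose $x_1,r,\tau,\delta$ such that $w\ge\delta>0$ for $|x-x_1|\le r$ and $t_2-\tau\le t\le t_2$. For $R>r$ put
$$
d=|x-x_1|^2+R^2(t_2-t)/\tau,\qquad \psi=e^{-Kd}-e^{-KR^2}.
$$
For $K$ large, $\Delta\psi-\rho\psi_t>0$ in $\{|x-x_1|>r,\ d<R^2,\ t\le t_2\}$. So $w-\delta\psi$ has no negative minimum in this set, and it is nonnegative on its parabolic boundary. Hence $w(x,t_2)>0$ for $|x-x_1|<R$, and $R$ is arbitrary. ∎

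By (i), the sup norm of the difference of two potentials is nonincreasing in time. Following Bénilan and Crandall [3], we apply this to $z$ and $\mu^{-\theta}z(x,\mu t)$ and differentiate at $\mu=1$. We obtain $|tz_t-\theta z|\le\theta\|z_0\|_\infty$. Starting from time $t/2$, this gives
$$
\|u(\cdot,t)\|_\infty^m\le\frac{4\theta}{t}\,\|z(\cdot,t/2)\|_\infty .\tag{2.5}
$$

### 2.3. Logarithmic variables

Put $\xi=\log|x|$, $\tau=\log t$ and
$$
a=2\gamma-N+2,\qquad b=\gamma(\gamma-N+2)>0 .
$$
For $z=t^\theta|x|^{-\gamma}v(\xi,\tau)$ one computes $B(z_t)-\Delta z=t^\theta|x|^{-\gamma-2}\,\mathcal Pv$, where
$$
\mathcal Pv:=B(v_\tau+\theta v)-v_{\xi\xi}+av_\xi-bv .
$$
A traveling wave $v=g(\xi-\nu\tau)$ with speed $\nu>0$ satisfies
$$
g''-ag'+bg=B(\theta g-\nu g').\tag{2.6}
$$
The equilibria of (2.6) are $0$ and $\pm E$, where $E>0$ and $B(\theta E)=bE$. In the $(g,g')$-plane the origin is a source, with eigenvalues $\gamma$ and $\gamma-N+2$. At $\pm E$ the eigenvalues $\ell$ solve
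$$
d_0(\theta-\nu\ell)-\ell^2+a\ell-b=0,\qquad d_0:=B'(\theta E)=qb/\theta .\tag{2.7}
$$
Since $d_0\theta>b$, these two points are saddles. The positive root $\ell(\nu)$ is strictly decreasing in $\nu$, and the left side of (2.7) is positive for $0<\ell<\ell(\nu)$.

**Lemma 2.3.** *Let $g$ solve (2.6) with $g(\eta_0)\ge E$ and $g'(\eta_0)>0$. Then $g$ exists on $[\eta_0,\infty)$, and there $g'>0$ and $g(\eta)\ge c_0e^{\theta\eta/\nu}$ for some $c_0>0$.*

*Proof.* At a first zero of $g'$ we would have $g''=B(\theta g)-bg>0$, which is impossible. So $p=g'/g$ is positive, and
$$
p'=-p^2+ap-b+g^{q-1}B(\theta-\nu p).
$$
The right side is negative for large $p$. Hence $p$ is bounded and $g$ is global.

For $\eta\ge\eta_0+1$ we have $\theta^qg^{q-1}\ge\theta^qg(\eta_0+1)^{q-1}>b$, so the right side is positive for small $p$. Thus $p$ is bounded away from $0$, and $g^{q-1}\ge c_1e^{\kappa\eta}$ for some $c_1,\kappa>0$. The function $w=\theta-\nu p$ satisfies $w'\le C-\nu g^{q-1}B(w)$. For $K$ large, $Ke^{-\kappa\eta/q}$ is an upper barrier for this inequality. Therefore $p\ge\theta/\nu-Ce^{-\kappa\eta/q}$, and we integrate. ∎

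## 3. Existence and location of the anomalous exponent

For $0\le j\le\gamma$, let $G$ solve
$$
G''+\frac{N-1}rG'+B(rG'+jG)=0,\qquad G(0)=1,\quad G'(0)=0 .\tag{3.1}
$$
Local existence, uniqueness and continuous dependence on $(m,j)$ follow by contraction from the integrated equation. Set $X=-rG'/G$ and $Y=r^2G^{q-1}$, and let a dot denote $r\,d/dr$. Then
$$
\dot X=D:=X(X-N+2)+R,\quad R:=YB(j-X),\qquad \dot Y=(q-1)(\gamma-X)Y .\tag{3.2}
$$
If $j>0$, then $X>0$ for $r>0$, and
$$
X\to0,\qquad R/X\to N,\qquad D/X\to2\qquad\text{as }r\to0 .\tag{3.3}
$$
As long as $X<\gamma$, the solution can be continued, $G$ is positive and $Y$ is increasing.

For $j<\gamma$ put $F_j(r)=G(\beta(j)^{q/2}r)$ and $f_j(y)=e^{\gamma y}F_j(e^y)$. Then $F_j$ solves (1.2) with $j$ in place of $k$, and $f_j$ solves (2.6) with $\nu=\beta(j)$. The function
$$
V_j(x,t):=t^{-j\beta(j)}F_j(|x|t^{-\beta(j)})
$$
solves (2.3). At corresponding points,
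$$
X=\gamma-f_j'/f_j,\qquad (\gamma-j)^qY=b\,(f_j/E)^{q-1}.\tag{3.4}
$$

Let $\mathcal A$ be the set of $j\in[0,\gamma]$ for which $(\gamma-j)^qY>b$ at some $r$, with $X<\gamma$ on $(0,r]$. Let $\mathcal B$ be the set of $j\in[0,\gamma]$ for which $X$ reaches $\gamma$ at a finite $r$.

**Lemma 3.1.** *There is $k\in(0,\gamma)$, continuous in $m$, such that $\mathcal A=[0,k)$ and $\mathcal B=(k,\gamma]$. For $j=k$ we have $X<\gamma$, $X\to\gamma$ and $f_k\to E$. No other $j\in(0,\gamma)$ gives a positive $F_j$ for which $r^\gamma F_j$ has a finite positive limit.*

*Proof.* *Step 1: the two sets.* When $X$ first reaches $\gamma$, we have $D=b-(\gamma-j)^qY\ge0$. Equality would make this point an equilibrium of (3.2), so $D>0$. It follows that $\mathcal A\cap\mathcal B=\emptyset$ and that both conditions are open in $(m,j)$. Also $0\in\mathcal A$, because $G\equiv1$ when $j=0$.

Suppose that $X<\gamma$ for all $r$ and that $Y$ is bounded. Then $\gamma-X$ is integrable in $\log r$ at infinity, and $\dot X$ is bounded. Hence $X\to\gamma$, and $(X,Y)$ tends to an equilibrium. This forces $(\gamma-j)^qY\to b$, and in particular $j<\gamma$.

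If $j=\gamma$ and $X<\gamma$ for all $r$, we therefore have $Y\to\infty$. Then $D$ is eventually bounded below by a positive constant, which is absurd. So $\gamma\in\mathcal B$. By connectedness some $j$ lies in neither set. For every such $j$, $Y$ is bounded, so $X\to\gamma$ and $f_j\to E$.

*Step 2: uniqueness.* Suppose that $j<j'$ and that $F_j$, $F_{j'}$ are both comparable to $(1+r)^{-\gamma}$. By (2.4) and Lemma 2.2, for small $\mu$,
$$
V_j(x,1+t)\le\mu^{-\theta}V_{j'}(x,1+\mu t).
$$
At $x=0$ this is false for large $t$, since $j\beta(j)<j'\beta(j')$. Thus exactly one point $k$ lies outside $\mathcal A\cup\mathcal B$. Connectedness gives the form of the two sets, and their openness in $(m,j)$ gives the continuity of $k$. ∎

**Lemma 3.2.** *If $j\ge k$, then $D>0$ as long as $X<\gamma$. Moreover, $k>N-2$.*

*Proof.* Differentiating (3.2), we find
$$
\dot D=\big(2X-N+2-qY|j-X|^{q-1}\big)D+(q-1)(\gamma-X)R.\tag{3.5}
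$$
By (3.3), $D>0$ near $r=0$. Suppose that $D$ has a first zero, at which $X=X_*<\gamma$. The last term of (3.5) is nonnegative while $X\le j$, so $X_*>j$. Thus $X$ has crossed $j$ with $D=j(j-N+2)>0$, and it cannot return to $j$. The last term of (3.5) is then negative, so $D<0$ from this point on. Hence $X\le X_*$ and $Y\to\infty$, which gives $j\in\mathcal A$, a contradiction.

For $j=k$ the function $X$ crosses $k$, and there $k(k-N+2)=D>0$. ∎

For $j=k$ we write
$$
W=rG'+kG=(k-X)G,\qquad U=B(W),\qquad M(r)=-r^{N-1}G'=\int_0^rU(s)s^{N-1}ds .
$$
By Lemma 3.2, $U>0$ on $(0,r_0)$ and $U<0$ on $(r_0,\infty)$, where $X(r_0)=k$. Since $G=O(r^{-\gamma})$ and $\gamma>N-2$, we have $M(\infty)=0$. This proves the properties of $U_c$ announced in Section 1.

Equation (3.1) gives $W'=-rU+(k-N+2)G'$. At a minimum point $r_1>r_0$ of $W$ we therefore have $|U(r_1)|=(k-N+2)M(r_1)r_1^{-N}$. As $M$ decreases on $(r_0,\infty)$,
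$$
\max_{r\ge r_0}|U|<(k-N+2)\frac{M(r_0)}{r_0^N}=(k-N+2)\frac{kG(r_0)}{r_0^2}.\tag{3.6}
$$

**Lemma 3.3.** *$k<N$ for all $m\in(m_c,1)$.*

*Proof.* For $m$ close to $m_c$ we have $k<\gamma<N$. By continuity it suffices to exclude $k=N$. In that case $\gamma>N$, and
$$
\int_0^\infty Wr^{N-1}dr=\big[r^NG\big]_0^\infty=0 .
$$
Let $\bar U=NM(r_0)r_0^{-N}$, the mean of $U$ over the ball of radius $r_0$. By Jensen's inequality,
$$
\int_0^{r_0}Wr^{N-1}dr=\int_0^{r_0}U^mr^{N-1}dr\le \bar U^{m-1}M(r_0).
$$
By (3.6) and $N\ge2$, we have $|U|<\bar U$ on $(r_0,\infty)$. Hence
$$
\int_{r_0}^\infty|W|r^{N-1}dr>\bar U^{m-1}\int_{r_0}^\infty|U|r^{N-1}dr=\bar U^{m-1}M(r_0).
$$
These three relations are incompatible. ∎

The next two lemmas locate $k$ with respect to $N-1$.

**Lemma 3.4.** *If $m>(N-1)/N$, then $k>N-1$.*

*Proof.* Take $j=N-1$. The assumption says that $\epsilon:=1-(q-1)j>0$, or equivalently that $\gamma>2j$. Suppose that $j\ge k$. By Lemmas 3.1 and 3.2, the orbit is a graph over $X\in(0,\gamma)$, and $D>0$ on it.

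For $0\le s<j$, let $H_\pm(s)$ and $D_\pm(s)$ be the values of $Y/X$ and $D$ at $X=j\mp s$. Put $e_\pm=qs-s^qH_\pm$. Then (3.2) gives
$$
D_\pm=(j\mp s)\big(1\mp(e_\pm-(q-1)s)\big),\qquad \frac{H_+'}{H_+}=-\frac{\epsilon+e_+}{D_+},\qquad \frac{H_-'}{H_-}=\frac{\epsilon-e_-}{D_-}.
$$
At a point where $H_+=H_-$ we have $e_+=e_-=:e$, and
$$
D_+D_-\Big(\log\frac{H_-}{H_+}\Big)'=(\epsilon-e)D_++(\epsilon+e)D_-
=2j\Big(e+\frac{\epsilon s}j\Big)^2+\frac{2\epsilon}j(j^2-s^2)>0 .
$$
Since $H_+(0)=H_-(0)$, it follows that $H_->H_+$ on $(0,j)$.

Now let $s\to j$. By (3.3), $j^qH_+\to N$. On the other hand, $D>0$ at $X=2j$ means that $\lim j^qH_-<j+1=N$. This is a contradiction. ∎

**Lemma 3.5.** *There is at most one $m$ with $k=N-1$.*

*Proof.* Suppose that $k=N-1$ for two exponents $q_1<q$, and put $h=q-q_1$. Quantities belonging to $q_1$ carry the index $1$, and those belonging to $q$ carry none. Both orbits are graphs over $X\in(0,\gamma)$, since $\gamma<\gamma_1$. We compare them at equal values of $X$, and the dot refers to the orbit with exponent $q$.

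Let $A_1=2-(q_1-1)X$, which is positive for $X\le\gamma$. Lemma 3.4 gives $(q_1-1)k\ge1$, and therefore
$$
N-X-A_1\ge(N-2)(1-X/k)\ge0\qquad\text{for }X\le k .\tag{3.7}
$$
Define $w=G\,(Y_1/Y)^{1/h}$. From (3.2) we obtain
$$
\frac{\dot w}{w}=\frac{A_1}{h}\,\frac{D-D_1}{D_1},\qquad D_1-D=R\Big(\Big(\frac w{|W|}\Big)^h-1\Big)\quad(X\neq k).\tag{3.8}
$$

*Step 1: the interval $0<r<r_0$.* Here $R>0$. We have $(D_1-D)/D_1\le(D_1-D)/D$, and $(x^h-1)/h\le(x^q-1)/q$ for all $x>0$. Hence
$$
-q\frac{\dot w}w\le A_1\frac RD\Big(\Big(\frac wW\Big)^q-1\Big).
$$
Since $R=r^2W^q/G$, the function $Q:=GD/(r^2w^q)$ satisfies $Q\,(w/W)^q=D/R$. Using (3.5), the identity $(q-1)(\gamma-X)=A_1-hX$, and then (3.7), we get
$$
\dot Q\le A_1-Q\Big(N-X+qY(k-X)^{q-1}+hX\frac RD\Big)\le A_1(1-Q).
$$
As $r\to0$, (3.3) gives $(w/W)^h=R_1/R\to1$, and so $Q\to2/N\le1$. Thus $Q\le1$ on $(0,r_0]$. At $r_0$ we have $D=k$, whence $w(r_0)^q\ge kG(r_0)/r_0^2$. By (3.6),
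$$
w(r_0)>\max_{r\ge r_0}|W|.\tag{3.9}
$$

*Step 2: the interval $r>r_0$.* Here $R<0$. By (3.8), $D_1<D$ and $\dot w>0$ as long as $w>|W|$. In view of (3.9), this holds for all $r>r_0$. But $D\to0$ as $X\to\gamma$, while $D_1>0$ at $X=\gamma<\gamma_1$. This is a contradiction. ∎

*Proof of Theorem 1.1.* Lemmas 3.1–3.3 give all assertions but the last, with $F=F_k$. If $m\le\frac{N-1}{N+1}$, then $k<\gamma\le N-1$. The last assertion now follows from Lemmas 3.4 and 3.5 and the continuity of $k$. ∎

## 4. Proof of Theorem 1.2

Write $f=f_k$ and $y=\xi-\beta\tau$. By Lemma 3.1 and (3.4), we have $f'>0$, $f(-\infty)=0$, and $(f,f')\to(E,0)$ as $y\to\infty$. Also $0<F\le1$. For $c\ne0$,
$$
Z_c=\operatorname{sgn}(c)\,t^\theta|x|^{-\gamma}f(y+\rho_c),\qquad \rho_c:=\gamma^{-1}\log|c| .\tag{4.1}
$$
Hence $Z_c$ is continuous and strictly increasing in $c\in\mathbb R$.

By (2.4), the rescaling
$$
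T_\lambda z(x,t):=\lambda^kz(\lambda x,\lambda^{1/\beta}t)
$$
preserves (2.3). It also fixes each $Z_c$. We denote by $\omega(z)$ the set of locally uniform limits of $T_{\lambda_n}z$ in $\mathbb R^N\times(0,\infty)$, along sequences $\lambda_n\to\infty$. Clearly $T_\lambda\omega(z)=\omega(T_\lambda z)=\omega(z)$.

We begin with the faster fronts.

**Lemma 4.1.** *Let $s=\pm1$, and let $\nu>\beta$ be sufficiently close to $\beta$. Then (2.6) has a solution $g$ on $\mathbb R$ with $g'>0$ and $g(-\infty)=sE$, such that*
$$
\lim_{\eta\to-\infty}\frac{g'(\eta)}{g(\eta)-sE}=\ell(\nu),\qquad \liminf_{\eta\to\infty}e^{-\theta\eta/\nu}g(\eta)>0 .
$$

*Proof.* Let $g$ describe the branch of the unstable manifold of $(sE,0)$ on which $g'>0$. If $s=1$, Lemma 2.3 applies at once. If $s=-1$, it suffices to show that $g$ reaches $E$, with $g'>0$ up to and including that point. This property is open in $\nu$, because the unstable manifold depends continuously on $\nu$. So we need only prove it for $\nu=\beta$.

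As long as $g$ is increasing and bounded, $g'$ is bounded, since $g''<0$ when $g'$ is large. While $-E<g<0$, a first zero of $g'$ is impossible, because $g''=B(\theta g)-bg>0$ there. The orbit cannot tend to the origin, which is a source. Hence it crosses $g=0$ with $g'>0$.

While $0<g<E$, the orbit then lies above that of $f$, which joins $(0,0)$ to $(E,0)$ in the upper half-plane. It cannot tend to $(E,0)$, because the orbit of $f$ is the only branch of the stable manifold on that side. So it crosses $g=E$ with $g'>0$. ∎

The following barrier is the key to the proof.

**Proposition 4.2.** *Let $\sigma>k$, and let $c<c'$ be nonzero numbers of the same sign. There are $\delta>0$ and a supersolution $\bar z$ on $\mathbb R^N\times[1,\infty)$ such that:*

1. *$\bar z\ge0$ for large $|x|$, locally uniformly in $t$;*
2. *$\bar z(x,1)\ge Z_c(x,1)+\delta\langle x\rangle^{-\sigma}$ in $\mathbb R^N$;*
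3. *$T_\lambda\bar z\to Z_{\bar c}$ locally uniformly in $\mathbb R^N\times(0,\infty)$ as $\lambda\to\infty$, for some $\bar c\le c'$.*

*Proof.* *Step 1: choice of constants.* Let $s=\operatorname{sgn}c$ and fix $c''\in(c,c')$. Choose $\beta<\nu_1<\nu_2$ so close to $\beta$ that Lemma 4.1 applies with $\nu=\nu_2$ and that $\gamma-\theta/\nu_2<\sigma$. This is possible because $\gamma-\theta/\beta=k$. Let $g$ be the function given by that lemma, and fix $\ell\in(\ell(\nu_2),\ell(\nu_1))$.

By (2.7) there is $\varepsilon_0>0$ such that
$$
B'(h)\ge \frac{d_0}2\quad\text{and}\quad B'(h)(\theta-\nu_1\ell)-\ell^2+a\ell-b>0\qquad\text{if }|h-s\theta E|\le2\varepsilon_0 .\tag{4.2}
$$
Choose $\eta_2$ so negative that $2|\theta-\nu_1\ell|\,(g(\eta_2)-sE)\le\varepsilon_0$. Since $(g-sE)e^{-\ell\eta}\to\infty$ as $\eta\to-\infty$, we can then choose $K>0$ and $\eta_1<\eta_2$ with
$$
Ke^{\ell\eta_2}=2\big(g(\eta_2)-sE\big),\qquad Ke^{\ell\eta_1}<g(\eta_1)-sE .\tag{4.3}
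$$
Finally, fix $y_0$ such that
$$
|(\theta f-\beta f')(y+\rho)-\theta E|\le\varepsilon_0\qquad\text{for }y\ge y_0,\ |\rho-\rho_{c''}|\le1.
$$
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,y_0]$ and $\chi=1$ on $[y_0+1,\infty)$.

Two large constants $\Lambda$ and $L$ remain to be chosen, in this order. For $\tau\ge0$ put
$$
\eta=\xi-\nu_1\tau-L,\qquad \varepsilon(\tau)=e^{-\ell L-\ell(\nu_1-\beta)\tau},\qquad \rho(\tau)=\rho_{c''}+s\Lambda\int_0^\tau\varepsilon(\tau')\,d\tau' .
$$
Then $e^{\ell\eta}=\varepsilon(\tau)e^{\ell y}$, and $\rho\to\rho_{c''}$ uniformly as $L\to\infty$. Define
$$
v_1=sf(y+\rho(\tau))+w,\quad w=K\chi(y)e^{\ell\eta},\qquad v_2=g(\eta).
$$

*Step 2: the differential inequalities.* Since $g'>0$ and $\nu_1<\nu_2$,
$$
\mathcal Pv_2=B(\theta g-\nu_1g')-B(\theta g-\nu_2g')\ge0 .
$$
With $A=s(\theta f-\beta f')(y+\rho)$, the equation for $f$ gives
$$
\mathcal Pv_1=B\big(A+\Lambda\varepsilon f'(y+\rho)+w_\tau+\theta w\big)-B(A)-w_{\xi\xi}+aw_\xi-bw .
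$$
We claim that $\mathcal Pv_1\ge0$ for $\eta\le\eta_2$. There are three regions.

If $y\le y_0$, then $w=0$ and the claim is clear.

If $y\ge y_0+1$, we drop the positive term $\Lambda\varepsilon f'$. Here $w_\tau+\theta w=(\theta-\nu_1\ell)w$, which has modulus at most $\varepsilon_0$. The mean value theorem and (4.2) give, for a suitable $h$,
$$
\mathcal Pv_1\ge\big(B'(h)(\theta-\nu_1\ell)-\ell^2+a\ell-b\big)w>0 .
$$

If $y_0\le y\le y_0+1$, then
$$
f'(y+\rho)\ge c_1,\qquad |w_\tau+\theta w|+|w_{\xi\xi}-aw_\xi+bw|\le C_1\varepsilon,
$$
with $c_1,C_1>0$ independent of $\Lambda$ and $L$. Fix $\Lambda$ such that $\frac{d_0}2(\Lambda c_1-C_1)\ge C_1$. For $L$ large, the increment in the argument of $B$ lies between $(\Lambda c_1-C_1)\varepsilon$ and $\varepsilon_0$. So (4.2) again gives $\mathcal Pv_1\ge0$.

*Step 3: gluing.* On the lines $\eta=\eta_i$ we have $y\ge\eta_1+L$. Hence $v_1\to sE+Ke^{\ell\eta_i}$ there as $L\to\infty$, uniformly in $\tau\geq0$. By (4.3), for $L$ large, $v_1<v_2$ on $\eta=\eta_1$ and $v_1>v_2$ on $\eta=\eta_2$. Set
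$$
v=\begin{cases}v_1,&\eta\le\eta_1,\\ \min\{v_1,v_2\},&\eta_1\le\eta\le\eta_2,\\ v_2,&\eta\ge\eta_2,\end{cases}\qquad \bar z=t^\theta|x|^{-\gamma}v .
$$
Near $x=0$ we have $\bar z=Z_{c(t)}$ with $c(t)=se^{\gamma\rho(\log t)}$, and this function is $C^{2,1}$. Thus $\bar z$ is a supersolution in the whole space. Property 1 holds since $g\to\infty$.

*Step 4: properties 2 and 3.* At $\tau=0$ we have $v_1\ge sf(\xi+\rho_{c''})>sf(\xi+\rho_c)$. For $\eta\ge\eta_1$ and $L$ large, we also have $v_2\ge g(\eta_1)>sf(\xi+\rho_c)$, because $g(\eta_1)>sE$. So $\bar z(\cdot,1)-Z_c(\cdot,1)$ is continuous and positive, its value at $x=0$ being $c''-c$. By Lemma 4.1, it is at least a positive multiple of $|x|^{-\gamma+\theta/\nu_2}$ for large $|x|$. This gives property 2.

The map $T_\lambda$ leaves $y$ unchanged and shifts $\tau$ by $\beta^{-1}\log\lambda$. On compact sets $y$ is bounded above, so $\eta\to-\infty$ there as $\lambda\to\infty$. Hence $T_\lambda\bar z\to Z_{\bar c}$ with $\bar c=se^{\gamma\rho(\infty)}$. Since $\bar c\to c''$ as $L\to\infty$, property 3 holds for $L$ large. ∎

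**Lemma 4.3.** *Let $\sigma>k$, $c\ne0$, $c'>c$ and $T>0$. There is $\delta>0$ with the following property. If $z$ is the potential of a solution with data in $\mathcal H$, and*
$$
z(\cdot,t_0)\le Z_c(\cdot,T)+\delta\langle x\rangle^{-\sigma}\qquad\text{for some }t_0\ge0,
$$
*then $\zeta\le Z_{c'}$ for all $\zeta\in\omega(z)$.*

*Proof.* We may decrease $c'$ so that it has the sign of $c$. Applying $T_\lambda$ with $\lambda=T^\beta$, we may also assume that $T=1$. Proposition 4.2 and Lemma 2.2 then give $z(x,t_0+t)\le\bar z(x,1+t)$ for $t\ge0$. The time shift disappears under $T_\lambda$ as $\lambda\to\infty$, so property 3 gives the conclusion. ∎

By Theorem 1.1, Lemma 2.1 and the definition of $\mathcal H_0$, we can fix $k<\sigma<\sigma_1<\gamma$ such that
$$
|z_0|\le C\|u_0\|_{\mathcal H}\langle x\rangle^{-\sigma_1}\qquad\text{for all }u_0\in\mathcal H_0 .\tag{4.4}
$$
This is where we use $k<N-1$ for $m<m_*$, and $k<N$ for all $m$.

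**Lemma 4.4.** *Let $u_0\in\mathcal H_0$, and let $z$ be the potential of the solution.*

(i) *Every sequence $\lambda_n\to\infty$ has a subsequence along which $T_{\lambda_n}z$ converges to a solution $\zeta$ of (2.3). For each $t>0$ and $1\le p\le\infty$,*
$$
\|\langle x\rangle^\sigma(T_{\lambda_n}z-\zeta)(\cdot,t)\|_\infty\to0,\qquad\|\Delta(T_{\lambda_n}z-\zeta)(\cdot,t)\|_p\to0 .
$$

(ii) *There is $c_0>0$ such that $|\zeta|\le Z_{c_0}$ for all $\zeta\in\omega(z)$.*

(iii) *Suppose that some $\zeta\in\omega(z)$ satisfies $\zeta(\cdot,1)\le Z_c(\cdot,T)$, with $c\neq0$ and $T>0$. Then every element of $\omega(z)$ lies below $Z_c$.*

*Proof.* Take $\bar z$ from Proposition 4.2 with $c=1$ and $c'=2$. By (4.4), (2.4) and Lemma 2.2, for small $\mu$,
$$
|z(x,t)|\le\mu^{-\theta}\bar z(x,1+\mu t).
$$
Since $\mu^{-\theta}Z_2(x,\mu t)=Z_{2\mu^{-\beta\gamma}}(x,t)$, this proves (ii).

The same bound gives $|z|\le Ct^{-k\beta}$ for $|x|\le t^\beta$ and $t\ge1$. For $|x|\ge t^\beta$ this estimate follows from (2.2) and (4.4). By (2.5), therefore, $\|u(\cdot,t)\|_\infty\le Ct^{-\alpha}$ for $t\ge2$. Together with (2.1), (2.2) and (4.4), these estimates yield
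$$
|T_\lambda z|\le C\langle x\rangle^{-\sigma_1},\qquad|\Delta T_\lambda z|\le C\langle x\rangle^{-2\theta}
$$
for large $\lambda$, locally uniformly in $t>0$.

The functions $-\Delta T_\lambda z$ solve the equation in (1.1). By (F2) and the Schauder estimates, $T_{\lambda_n}z$ is precompact in $C^{2,1}_{\rm loc}$. Since $\sigma_1>\sigma$ and $2\theta>N$, assertion (i) follows.

For (iii), let $c'>c$ and take $\delta$ from Lemma 4.3. By (i), some $T_\lambda z$ satisfies the hypothesis of that lemma with $t_0=1$. As $\omega(T_\lambda z)=\omega(z)$, all elements of $\omega(z)$ lie below $Z_{c'}$. Now let $c'\downarrow c$. ∎

*Proof of Theorem 1.2.* *Step 1: convergence.* By Lemma 4.4 (ii), we may define
$$
c^+:=\inf\{c>0:\ \zeta\le Z_c\ \text{ for all }\zeta\in\omega(z)\}.
$$
We claim that $\omega(z)=\{Z_{c^+}\}$ if $c^+>0$. Otherwise, by the invariance of $\omega(z)$, there is $\zeta\in\omega(z)$ with $\zeta(\cdot,1)\not\equiv Z_{c^+}(\cdot,1)$. By Lemma 2.2 (ii), $\zeta(\cdot,1)<Z_{c^+}(\cdot,1)$ everywhere.

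Since $\theta f-\beta f'\to\theta E>0$, there is $R_0$ such that $\partial_tZ_{c^+}>0$ for $|x|\ge R_0$ and $1\le t\le2$. Using continuity on $\{|x|\le R_0\}$, we find $T\in(1,2)$ such that
$$
\zeta(\cdot,1)<Z_{c^+}(\cdot,T)\quad\text{in }\mathbb R^N .\tag{4.5}
$$
By (4.1), $|x|^\gamma\zeta(x,1)\le E$. Also $|x|^\gamma Z_c(x,T)\to T^\theta E>E$ as $|x|\to\infty$, uniformly for $c\in[c^+/2,c^+]$. Thus $\zeta(\cdot,1)\le Z_c(\cdot,T)$ for all these $c$ outside one fixed ball. By (4.5), the inequality also holds inside that ball if $c<c^+$ is close to $c^+$. Lemma 4.4 (iii) now contradicts the definition of $c^+$, and the claim is proved.

If $c^+=0$, all elements of $\omega(z)$ are nonpositive. We then apply the claim to $-z$. Either $\omega(z)=\{Z_c\}$ for some $c<0$, or all elements of $\omega(z)$ are also nonnegative, so that $\omega(z)=\{0\}$.

In every case $\omega(z)=\{Z_c\}$ for a single number $c=:c(u_0)$. By Lemma 4.4 (i),
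$$
\lambda^{k+2}u(\lambda\,\cdot,\lambda^{1/\beta})\to U_c(\cdot,1)\quad\text{in }L^p\quad\text{as }\lambda\to\infty .
$$
With $\lambda=t^\beta$, this is (1.3).

*Step 2: continuity.* Let $u_0^n\to u_0$ in $\mathcal H_0$, with potentials $z^n$ and $z$. Take $c'>c_1>c(u_0)$ with $c_1\neq0$, and let $\delta$ be given by Lemma 4.3 for $c_1$, $c'$ and $T=1$. By Step 1 and Lemma 4.4 (i), there is $\lambda$ such that
$$
T_\lambda z(\cdot,1)\le Z_{c_1}(\cdot,1)+\tfrac\delta2\langle x\rangle^{-\sigma}.
$$
At the fixed time $\lambda^{1/\beta}$ we have $\|z^n-z\|_\infty\le\|z^n_0-z_0\|_\infty\to0$. At that time also $|z^n|\le C\langle x\rangle^{-\sigma_1}$, uniformly in $n$, by (2.2) and (4.4). Hence, for large $n$,
$$
T_\lambda z^n(\cdot,1)\le Z_{c_1}(\cdot,1)+\delta\langle x\rangle^{-\sigma},
$$
and so $c(u^n_0)\le c'$. Thus $c$ is upper semicontinuous. Since $c(-u_0)=-c(u_0)$, it is continuous.

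*Step 3: positivity.* Let $z_0\ge0$ and $z_0\not\equiv0$. By Lemma 2.2, $z\ge0$, and $z>0$ in $\mathbb R^N\times[t_1,2t_1]$ for some small $t_1>0$. For $c>0$,
$$
0<Z_c(x,t)\le\min\{Et^\theta|x|^{-\gamma},\ ct^{-k\beta}\}.
$$
Hence $Z_c$ extends continuously by $0$ at $t=0$ for $|x|\ge1$. Moreover, $Z_c\to0$ as $c\to0$, uniformly on $\{|x|=1\}\times(0,t_1]$ and on $\{|x|\le1\}\times\{t_1\}$.

Fix $c>0$ small. Lemma 2.2 (i) in $\{|x|>1\}$ gives $Z_c(x,t)\le z(x,t_1+t)$ for $|x|\ge1$ and $0<t\le t_1$. It follows that $Z_c(\cdot,t_1)\le z(\cdot,2t_1)$ in all of $\mathbb R^N$. This order persists for later times, and so $c(u_0)\ge c>0$. ∎

## 5. Proof of Theorem 1.3

Here $m\ge m_*$, so that $\gamma>k\ge N-1$. By Lemma 2.1, $|z_0|\le C\langle x\rangle^{1-N}$.

*Step 1: the upper bound.* Let $0<j\le N-1$ with $j<k$. Then $j\in\mathcal A$. By (3.4), $f_j$ exceeds $E$ at a point where $f_j'>0$. Lemma 2.3 with $\nu=\beta(j)$, together with $X>0$, gives
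$$
c_0(1+r)^{-j}\le F_j(r)\le1\qquad\text{for }r\ge0 .
$$
By (2.4) and Lemma 2.2, $|z(x,t)|\le\mu^{-\theta}V_j(x,1+\mu t)$ for small $\mu$. Therefore $\|z(\cdot,t)\|_\infty\le Ct^{-j\beta(j)}$. Since $1+j\beta(j)=m\alpha(j)$, estimate (2.5) yields $\|u(\cdot,t)\|_\infty\le Ct^{-\alpha(j)}$.

We use this bound for $|x|\le t^{\beta(j)}$, and (2.1) elsewhere. The result is
$$
\|u(\cdot,t)\|_p\le Ct^{-\alpha(j)+N\beta(j)/p}\qquad\text{for }t\ge1 .
$$
If $m>m_*$, we take $j=N-1$. If $m=m_*$, we take $j$ arbitrarily close to $N-1$.

*Step 2: the lower bound.* Test (1.1) with $x_i\varphi(x/R)$, where $\varphi$ is a smooth cutoff equal to $1$ near $0$. By (2.1), the diffusion term is $O(R^{N-1-\gamma})$ on bounded time intervals. Letting $R\to\infty$, we see that the first moment is conserved.

Put $\beta_d=\beta(N-1)$. For $t\ge1$ and $R\ge1$, split the moment integral at $|x|=Rt^{\beta_d}$. Hölder's inequality and (2.1) give
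$$
|P(u_0)|\le C(Rt^{\beta_d})^{N+1-N/p}\,\|u(\cdot,t)\|_p+CR^{N-1-\gamma}.
$$
Fix $R$ so large that the last term is at most $|P(u_0)|/2$. Since $(N+1-N/p)\beta_d=\mu_p$, we obtain $\|u(\cdot,t)\|_p\ge C^{-1}t^{-\mu_p}$. ∎

## References

1. S. N. Armstrong and M. Trokhimtchouk, Long-time asymptotics for fully nonlinear homogeneous parabolic equations, *Calc. Var. Partial Differential Equations* 38 (2010), 521–540.
2. Ph. Bénilan and M. G. Crandall, The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$, *Indiana Univ. Math. J.* 30 (1981), 161–177.
3. Ph. Bénilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins Univ. Press, 1981, 23–39.
4. F. Bernis, J. Hulshof and J. L. Vázquez, A very singular solution for the dual porous medium equation and the asymptotic behaviour of general solutions, *J. Reine Angew. Math.* 435 (1993), 1–31.
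5. M.-F. Bidaut-Véron, Self-similar solutions of the $p$-Laplace heat equation: the fast diffusion case, *Pacific J. Math.* 227 (2006), 201–269.
6. A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. Vázquez, Asymptotics of the fast diffusion equation via entropy estimates, *Arch. Ration. Mech. Anal.* 191 (2009), 347–385.
7. H. Brezis and M. G. Crandall, Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$, *J. Math. Pures Appl.* 58 (1979), 153–163.
8. J. A. Carrillo and J. L. Vázquez, Fine asymptotics for fast diffusion equations, *Comm. Partial Differential Equations* 28 (2003), 1023–1056.
9. J. Denzler, H. Koch and R. J. McCann, Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach, *Mem. Amer. Math. Soc.* 234 (2015).
10. E. DiBenedetto, U. Gianazza and V. Vespri, *Harnack's Inequality for Degenerate and Singular Parabolic Equations*, Springer, 2012.
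11. J. Duoandikoetxea and E. Zuazua, Moments, masses de Dirac et décomposition de fonctions, *C. R. Acad. Sci. Paris Sér. I* 315 (1992), 693–698.
12. P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977), 335–361.
13. A. Friedman and S. Kamin, The asymptotic behavior of gas in an $n$-dimensional porous medium, *Trans. Amer. Math. Soc.* 262 (1980), 551–563.
14. V. A. Galaktionov and L. A. Peletier, Asymptotic behaviour near finite-time extinction for the fast diffusion equation, *Arch. Ration. Mech. Anal.* 139 (1997), 83–98.
15. J. Hulshof, Similarity solutions of the porous medium equation with sign changes, *J. Math. Anal. Appl.* 157 (1991), 75–111.
16. J. Hulshof and J. L. Vázquez, The dipole solution for the porous medium equation in several space dimensions, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 20 (1993), 193–217.
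17. R. G. Iagar, A. Sánchez and J. L. Vázquez, Radial equivalence for the two basic nonlinear degenerate diffusion equations, *J. Math. Pures Appl.* 89 (2008), 1–24.
18. S. Kamin, L. A. Peletier and J. L. Vázquez, On the Barenblatt equation of elasto-plastic filtration, *Indiana Univ. Math. J.* 40 (1991), 1333–1362.
19. S. Kamin and J. L. Vázquez, Asymptotic behaviour of solutions of the porous medium equation with changing sign, *SIAM J. Math. Anal.* 22 (1991), 34–45.
20. Y. J. Kim and R. J. McCann, Potential theory and optimal convergence rates in fast nonlinear diffusion, *J. Math. Pures Appl.* 86 (2006), 42–67.
21. J. R. King, Self-similar behaviour for the equation of fast nonlinear diffusion, *Philos. Trans. Roy. Soc. London Ser. A* 343 (1993), 337–375.
22. N. Liao, A unified approach to the Hölder regularity of solutions to degenerate and singular parabolic equations, *J. Differential Equations* 268 (2020), 5704–5750.
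23. L. Nirenberg, A strong maximum principle for parabolic equations, *Comm. Pure Appl. Math.* 6 (1953), 167–177.
24. F. Rothe, Convergence to pushed fronts, *Rocky Mountain J. Math.* 11 (1981), 617–633.
25. J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford Univ. Press, 2007.
26. J. L. Vázquez, Asymptotic behaviour for the porous medium equation posed in the whole space, *J. Evol. Equ.* 3 (2003), 67–118.
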